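\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\def\eps{\epsilon}
\def\ga{\gamma}
\def\si{\sigma}

\begin{document}

\title[Triangles with prescribed sides]{Triangles with prescribed sides in path metric spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kapovich proved that an unbounded path metric space which is quasi-isometric neither to a line nor to a half-line contains triangles with all side-lengths allowed by the strict triangle inequalities. We give a short proof of his theorem, in the same generality. The triangle is found by one application of the Poincar\'e--Miranda theorem, in which the three triangle inequalities are the sign conditions on three faces of a cube.
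\end{abstract}

\maketitle

For a metric space $X$, let
$$
K_3(X):=\{ (d(x,y), d(y,z), d(z,x)) : x, y, z\in X\}.
$$
This is a subset of the cone
$$
K:=\{ (a, b, c)\in \R^3: a\le b+c,\ b\le a+c,\ c\le a+b\}.
$$
Gromov \cite[Page 18]{Gromov} asked for conditions on a path metric space which ensure that $K_3(X)$ is all of $K$. The purpose of this note is to give a simpler proof of the answer found by Kapovich.

\begin{thm}[Kapovich \cite{Kapovich}]\label{main}
Let $X$ be an unbounded path metric space which is quasi-isometric neither to $\R_+$ nor to $\R$. Then:

1. Every interior point of $K$ belongs to $K_3(X)$.

2. If $X$ also has geodesic segments of arbitrarily large length, then $K_3(X)=K$.
\end{thm}

The space $X$ need not be proper, complete or geodesic. It is shown in \cite{Kapovich} that the first assertion fails for all the excluded spaces, and that the extra hypothesis in the second one cannot be dropped.

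\medskip
We now outline the argument. From \cite{Kapovich} we take the idea of looking for the triangle inside a large tripod, and the resulting division of the proof into two parts. Our tripods are looser than the ones used there: the third leg is an arbitrary path, and no nearest-point projection is involved. Recall that an {\em $\eps$-geodesic} is a path whose length exceeds the distance between its end-points by at most $\eps$.

\begin{defn}\label{tripod}
Let $R, \eps>0$. An {\em $(R,\eps)$-tripod} in $X$ consists of an $\eps$-geodesic $\mu$, with end-points $p$ and $q$, and a continuous path $\ga: [0,1]\to X$, such that:

1. $\ga(0)$ lies on $\mu$.

2. $d(\ga(1), \mu)\ge R$.

3. Every point of $\ga$ is at distance $\ge R$ from both $p$ and $q$.
\end{defn}

{\bf Part 1.}

\begin{thm}\label{A}
Let $(a,b,c)$ be an interior point of $K$, and let
\begin{equation}\label{constants}
R=a+b+c, \qquad 0<3\eps<\min(a+b-c,\ b+c-a,\ c+a-b).
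\end{equation}
If a metric space $X$ contains an $(R,\eps)$-tripod, then $(a,b,c)\in K_3(X)$.
\end{thm}

To see why, suppose that $\mu$ is a geodesic. Slide a segment $\overline{xy}$ of length $a$ along $\mu$ and, independently, move a point $z$ along $\ga$. These configurations form a rectangle. On its bottom side $z=\ga(0)$ lies on $\mu$, and the segment is behind $z$, covers $z$, or is ahead of $z$. On the other three sides $z$ is far from $x$ or from $y$. This splits the boundary of the rectangle into four arcs, along which the point $(d(y,z), d(z,x))$ travels once around $(b,c)$. Hence it equals $(b,c)$ somewhere inside. When $\mu$ is only an $\eps$-geodesic, a third parameter corrects the distance $d(x,y)$.

\medskip
{\bf Part 2.}

\begin{thm}\label{B}
Let $X$ be an unbounded path metric space which, for some $R, \eps>0$, contains no $(R,\eps)$-tripod. Then $X$ is quasi-isometric to $\R_+$ or to $\R$.
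\end{thm}

Here we find a sequence of $\eps$-geodesics which eventually passes within a fixed distance of any given point. The distance functions from their initial points, suitably normalized, accumulate at a quasi-isometry from $X$ onto an interval.

\medskip
Theorem \ref{main} follows at once. Given an interior point $(a,b,c)$ of $K$, choose $R$ and $\eps$ as in \eqref{constants}. Theorem \ref{B} provides a tripod, and Theorem \ref{A} provides the triangle. A boundary point of $K$ has one coordinate equal to the sum of the other two, so it is realized by three points on any sufficiently long geodesic segment.

\begin{rem}
The only earlier proof of Theorem \ref{main} known to us is the one in \cite{Kapovich}; we compare with its arXiv version. There, Part 1 rests on the vanishing of $H_1(T^3\setminus \mathrm{diag}; \mathbb Z_2)$ for a tripod $T$, which is proved using a spherical building. This is applied to fill in a loop of triangles made of seven paths, and a relative homology argument then yields the triangle. Part 2 is proved by passing to an ultralimit of $X$ and studying its rays and ends. None of these steps is needed below. The only substantial results we use are Brouwer's fixed point theorem and the compactness of a product of closed intervals.

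Statements close to Theorem \ref{B} have since been proved in coarse graph theory, by Georgakopoulos and Papasoglu \cite[Theorem 4.1]{GP} for length spaces without fat star minors, and by Albrechtsen et al.\ \cite[Theorem 3]{Albrechtsen} for finite graphs without large quasi-geodesic tripods. We do not rely on them.
\end{rem}

\section{Preliminaries}

\subsection{Almost geodesic paths}

A metric space is a {\em path metric space} if any two of its points are joined by an $\eps$-geodesic for every $\eps>0$. We write $B(o,r)$ for the open ball of radius $r$ centered at $o$. In a path metric space such balls are path-connected.

All $\eps$-geodesics $\mu$ will be parameterized by arc-length. Then
\begin{equation}\label{almost}
|s-t|-\eps\le d(\mu(s), \mu(t))\le |s-t|
\end{equation}
for all $s$ and $t$. Indeed, if the left inequality failed, then by the triangle inequality the distance between the end-points of $\mu$ would be less than its length minus $\eps$.

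\subsection{The Poincar\'e--Miranda theorem}

We use the following classical form of Brouwer's theorem \cite{Miranda}, and include its standard derivation.

\begin{thm}\label{PM}
Let $F_1, \ldots, F_n$ be continuous real functions on $[0,1]^n$. Suppose that, for each $i$, we have $F_i\le 0$ on the face $v_i=0$ and $F_i\ge 0$ on the face $v_i=1$. Then these functions have a common zero.
\end{thm}

\begin{proof}
Let $\pi: \R\to [0,1]$ be the nearest-point projection. By Brouwer's theorem there is a point $v$ in the cube with $v_i=\pi(v_i-F_i(v))$ for all $i$. If $F_i(v)>0$, this forces $v_i=0$; if $F_i(v)<0$, it forces $v_i=1$. Both cases contradict the hypothesis.
\end{proof}

\section{Proof of Theorem \ref{A}}

Adding the inequalities in \eqref{constants} in pairs, we see that $\eps<\min(a,b,c)$. Let $(\mu, \ga)$ be an $(R,\eps)$-tripod. Parameterize $\mu$ by an interval $[-l, m]$ so that
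$$
\mu(-l)=p, \qquad \mu(0)=\ga(0), \qquad \mu(m)=q.
$$
Condition 3 of Definition \ref{tripod} gives $l, m\ge R$, and hence
$$
-l<-a<0<m-a-\eps.
$$
Consider the rectangle $P=[-l,\, m-a-\eps]\times [0,1]$. To $(t,u)\in P$ and $h\in [0,\eps]$ we assign the three points
$$
x=\mu(t), \qquad y=\mu(t+a+h), \qquad z=\ga(u).
$$
They have the required distances exactly when the continuous functions
\begin{align*}
F_1&= d(y,z)-d(z,x)-(b-c),\\
F_2&= d(y,z)+d(z,x)-(b+c),\\
F_3&= d(x,y)-a
\end{align*}
all vanish. By \eqref{almost}, we have $F_3\le 0$ when $h=0$, and $F_3\ge 0$ when $h=\eps$.

Cut the bottom side $u=0$ of $P$ at $t=-a$ and $t=0$ into three consecutive arcs $I_1, I_2, I_3$. Let $I_4$ be the union of the other three sides; see Figure \ref{rect.fig}. The estimates below hold for every $h\in [0,\eps]$.

\begin{figure}[tbh]
\begin{center}
\begin{picture}(290,105)
\put(10,22){\framebox(270,60){$P$}}
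\put(10,22){\circle*{4}}
\put(100,22){\circle*{4}}
\put(190,22){\circle*{4}}
\put(280,22){\circle*{4}}
\put(100,32){\makebox(0,0){\small $t=-a$}}
\put(190,32){\makebox(0,0){\small $t=0$}}
\put(55,9){\makebox(0,0){$I_1:\ F_1<0$}}
\put(145,9){\makebox(0,0){$I_2:\ F_2<0$}}
\put(235,9){\makebox(0,0){$I_3:\ F_1>0$}}
\put(145,94){\makebox(0,0){$I_4:\ F_2>0$}}
\end{picture}
\end{center}
\caption{\sl The four arcs of $\partial P$.} \label{rect.fig}
\end{figure}

On the bottom side $z=\mu(0)$. By \eqref{almost}, the distance $d(z,x)$ is then within $\eps$ of $|t|$, and $d(y,z)$ is within $2\eps$ of $|t+a|$. So \eqref{constants} gives
\begin{align*}
F_1&\le -a-(b-c)+3\eps<0 && \text{on $I_1$, where $t\le -a$},\\
F_2&\le a-(b+c)+3\eps<0 && \text{on $I_2$, where $-a\le t\le 0$},\\
F_1&\ge a-(b-c)-3\eps>0 && \text{on $I_3$, where $t\ge 0$}.
\end{align*}

On the left side of $P$ we have $x=p$, and on the top side $z=\ga(1)$. In both cases $d(z,x)\ge R$ by Definition \ref{tripod}. On the right side $d(y,q)\le \eps$, so $d(y,z)\ge R-\eps$. Therefore
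$$
F_2\ge R-\eps-(b+c)=a-\eps>0 \qquad \text{on $I_4$}.
$$

The arcs $I_1, I_2, I_3, I_4$ occur in this cyclic order on $\partial P$. Hence there is a homeomorphism $[0,1]^2\to P$ which maps the left, bottom, right and top sides of the square onto $I_1, I_2, I_3$ and $I_4$ respectively: define it on the boundary and extend radially. After rescaling $h$, this identifies $P\times [0,\eps]$ with $[0,1]^3$ in such a way that $F_1, F_2, F_3$ satisfy the hypothesis of Theorem \ref{PM}. At their common zero,
$$
d(x,y)=a, \qquad d(y,z)=b, \qquad d(z,x)=c.
$$
This proves Theorem \ref{A}. \qed

\section{Spaces without tripods}

In this section we prove Theorem \ref{B}. The absence of $(R,\eps)$-tripods in $X$ can be restated as follows:

\begin{itemize}
\item[$(*)$] If $\mu$ is an $\eps$-geodesic with end-points $p, q$, and $d(z,\mu)\ge R$, then every path from a point of $\mu$ to $z$ meets $B(p,R)\cup B(q,R)$.
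\end{itemize}

Fix a base-point $o\in X$.

\begin{lem}\label{exhaust}
There are a constant $C$ and a sequence of $\eps$-geodesics $\mu_k$ such that every $z\in X$ satisfies $d(z,\mu_k)\le C$ for all but finitely many $k$.
\end{lem}

\begin{proof}
Since $X$ is unbounded, there are $\eps$-geodesics $\si_n$ from $o=\si_n(0)$ to points $q_n$ with $d(o,q_n)\to\infty$. If this sequence has the required property for some $C$, there is nothing to prove. Otherwise, for each integer $k\ge R$ there is a point $z_k$ such that $d(z_k, \si_n)>k$ for infinitely many $n$. Among these, choose $n=n(k)$ so large that
$$
d(o,q_n)\ge 2k+d(o,z_k)+\eps+R,
$$
and let $\mu_k$ be an $\eps$-geodesic from $\si_n(k)$ to $z_k$.

The path $\mu_k$ starts within distance $k$ of $o$ and has length at most $k+d(o,z_k)+\eps$, so it misses $B(q_n,R)$. By $(*)$, applied to $\si_n$ and $z_k$, it must meet $B(o,R)$. On the other hand, both of its end-points are far from $o$: we have $d(o,\si_n(k))\ge k-\eps$ by \eqref{almost}, and $d(o,z_k)>k$ because $o$ lies on $\si_n$.

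Now let $z\in X$. The ball $B(o, R+d(o,z))$ contains $z$ and meets $\mu_k$, so it contains a path from $\mu_k$ to $z$. As soon as $k-\eps\ge 2R+d(o,z)$, this path stays at distance $\ge R$ from the end-points of $\mu_k$. Then $(*)$ gives $d(z,\mu_k)<R$. Thus the lemma holds with $C=R$.
\end{proof}

Take $C$ and $\mu_k$ as in Lemma \ref{exhaust}. Let $p_k=\mu_k(0)$ be the initial point of $\mu_k$ and, as in the usual construction of horofunctions (see \cite[Chapter II.8]{BH}), set
$$
f_k(x):=d(p_k,x)-d(p_k,o).
$$
These functions are $1$-Lipschitz and vanish at $o$. For $s\le t$, inequality \eqref{almost} gives
$$
f_k(\mu_k(t))-f_k(\mu_k(s))\ge (t-\eps)-s\ge d(\mu_k(s), \mu_k(t))-\eps.
$$
Any two given points $x, y\in X$ are within distance $C$ of points of $\mu_k$ for all large $k$. For these $k$ we obtain
\begin{equation}\label{qi}
d(x,y)-4C-\eps\le |f_k(x)-f_k(y)|\le d(x,y).
\end{equation}

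The sequence $(f_k)$ lies in the product $\prod_{x\in X} [-d(o,x), d(o,x)]$, which is compact by Tychonoff's theorem. So it has a cluster point $f: X\to \R$. For each pair $x, y$, condition \eqref{qi} defines a closed subset of the product containing all but finitely many terms of the sequence. Hence $f$ satisfies \eqref{qi} for all $x, y\in X$.

Thus $f$ is a continuous quasi-isometry from $X$ onto $f(X)\subset \R$. Since $X$ is connected and unbounded, $f(X)$ is an unbounded interval, and is therefore quasi-isometric to $\R_+$ or to $\R$. This proves Theorem \ref{B} and completes the proof of Theorem \ref{main}. \qed

\end{document}
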